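\documentclass[reprint,amsmath,amssymb,prl]{revtex4-1}

\begin{document}

\title{Replication of any stationary dissipative soliton into any number of copies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every stationary soliton of the one-dimensional cubic-quintic complex Ginzburg-Landau equation can be replicated by a real external potential. The result holds for all coefficients with positive diffusion, linear loss, and quintic loss, and for stable and unstable solitons alike. The number of copies, their phases, their sufficiently separated positions, and the accuracy can all be prescribed, and any copy can be replaced by another stationary soliton of the same equation. The required propagation length grows linearly with the width of the array, and for an exponentially localized input no potential can improve this order. In the model of a magneto-optic planar waveguide the potential is produced by finitely many wires carrying piecewise constant currents.
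\end{abstract}

\maketitle

A dissipative soliton is a localized wave that takes from its surroundings as much power as it loses \cite{Book,Grelu}. Its amplitude and width are selected by the medium, and the total power is not conserved. Consequently, one soliton may give rise to several others, each as strong as the original. It is natural to ask which solitons have this ability, how far the outcome can be prescribed, and how quickly it can be reached.

The standard setting for these questions is the cubic-quintic complex Ginzburg-Landau equation (CGLE) \cite{Aranson}. Its stationary solitons include plain and composite pulses \cite{Afanasjev} and their bound states \cite{Bound}. Closed forms are available only for special coefficients \cite{Saarloos}, so a general theory of replication cannot rely on knowing the waveform.

An external force enters the CGLE as a real potential, which supplies no power by itself. Simulations show that such potentials can nevertheless split solitons and generate new ones \cite{He,Liu,Besse}. Using the model of a magneto-optic waveguide \cite{Boardman,Shift}, Kochetov and Tuz obtained three and five copies of a plain pulse for one set of coefficients, by interrupting induced pulsations within narrow windows \cite{Cascade}. They extended the effect to vortices \cite{Vortices} and inferred from further simulations that a suitable potential should connect any two coexisting stable waveforms \cite{Transitions}, an idea later used for logic gates \cite{Gates}. All these results are numerical. Rigorous global controllability by real potentials is known for Schr\"odinger equations \cite{Beauchard,Nersesyan}, where conservation of power excludes replication. For a CGLE on a torus, Zeng and Zhang proved approximate controllability to zero and to certain exponential multiples of the input \cite{Zeng}. Their multipliers have complex exponents and change the amplitude directly.

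In this Letter we show analytically that the mere existence of a stationary soliton guarantees that it can be replicated. Neither pulsations nor coexistence of different waveforms is needed. We also establish the transition property proposed in \cite{Transitions} for all stationary solitons, and determine the optimal order of the replication length.

We consider the same planar waveguide as in \cite{Cascade}. The envelope $\Psi(x,z)$, $x\in\mathbb R$, obeys the CGLE, which we write as
\begin{equation}\label{CGLE}
\Psi_z=\kappa\Psi_{xx}+F(\Psi)+\mathrm{i}Q(x,z)\Psi .
\end{equation}
Here $\kappa=\beta+\mathrm{i}/2$, $F(\Psi)=[g(|\Psi|^2)+\mathrm{i}h(|\Psi|^2)]\Psi$, and
\[
g(\rho)=-\delta+\varepsilon\rho-\mu\rho^2,\qquad h(\rho)=\rho-\nu\rho^2 .
\]
The diffusion $\beta$ and the losses $\delta,\mu$ are positive, while $\varepsilon,\nu$ are real. Wires at positions $x_i$ with piecewise constant currents $J_i(z)$ create the potential
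\begin{equation}\label{wires}
Q=2\sum_{i=1}^{N_w}\tanh\frac{J_i(z)}{47.74\pi\sqrt{(x-x_i)^2+1}} .
\end{equation}
We put $b=1+4\beta^2$, $D=b/(4\beta)$, $G(\rho)=\rho g(\rho)$, and $f(A)=Ag(A^2)$. The norm of $L^2(\mathbb R)$ is denoted by $\|\cdot\|$.

The intensity $\rho=|\Psi|^2$ and the flux $j=-\mathrm{Re}(\kappa\Psi^*\Psi_x)$ satisfy the power balance $R=0$, where
\begin{gather}
R[\rho,j]=G(\rho)-K-j_x-\rho_z/2,\label{R}\\
K=\frac{\beta}{\rho}\left[\frac{\rho_x^2}{4}+(2j+\beta\rho_x)^2\right].\label{K}
\end{gather}
Indeed, for $\Psi=\sqrt\rho\,e^{\mathrm{i}\theta}$ we have $2j+\beta\rho_x=\rho\theta_x$ and $K=\beta|\Psi_x|^2$. The balance does not contain $Q$. Hence for bounded real $Q$ the usual compactness method \cite{Ginibre} gives a global solution, continuous in $L^2$, with $\|\Psi_x\|^2$ locally integrable in $z$. It is unique by Gronwall's inequality, since $\sup_x|\Psi|^4\le\|\Psi\|^2\|\Psi_x\|^2$.

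A stationary soliton is a nonzero solution $S(x)e^{\mathrm{i}\omega z}$ for $Q=0$, with real $\omega$ and $S(\pm\infty)=0$. Its tails are governed by $S''=\lambda^2S+O(|S|^3)$, where $\lambda^2=(\delta+\mathrm{i}\omega)/\kappa$. As $\delta,\beta>0$, we can take $\mathrm{Re}\,\lambda>0$. The stable manifold theorem then gives exponential decay, with
\begin{equation}\label{tails}
S'/S\to\mp\lambda,\quad (S'/S)'\to0\qquad(x\to\pm\infty).
\end{equation}
The function $S$ is real analytic and has at most finitely many zeros, all simple. Integration of the balance gives $\int G(|S|^2)dx>0$. Thus $\varepsilon>0$, and $g$ has two positive roots $\rho_-<\rho_+$. The maximum $G_*$ of $G$ on $\rho\ge0$ is attained at some $\rho_*\in(\rho_-,\rho_+)$, and $G$ is concave for $\rho\ge\rho_*$.

\textit{Theorem.} Let $S$ be any stationary soliton and $\mathcal S$ any finite set of stationary solitons of the same equation. There are constants $\eta_0,d,C>0$ with the following properties. Let the input $\Psi_0\in L^2$ be bounded, with $|\Psi_0|\ge|S|-\eta_0$; for instance, $\Psi_0=S$. Let
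\begin{equation}\label{target}
T(x)=\sum_{n=1}^{N}e^{\mathrm{i}\varphi_n}S_n(x-a_n),\qquad S_n\in\mathcal S,
\end{equation}
where $N$ and the phases are arbitrary and the centers are at least $d$ apart. Put $L=\max|a_n|$.

(a) For every $\eta\in(0,1)$ there is a potential \eqref{wires} such that $\|\Psi(\cdot,Z)-T\|<\eta$ at some
\begin{equation}\label{length}
Z\le C\,[1+L+\ln(1/\eta)] .
\end{equation}
The same currents work for all inputs in an $L^2$ neighborhood of $\Psi_0$.

(b) If $\varepsilon^2>16\delta\mu/3$, one can achieve $Z\le L/c_0+C[1+\ln(1/\eta)]$, where
\begin{equation}\label{c0}
c_0=\sqrt{D\mu/3}\,(\rho_+-3\rho_-)>0 .
\end{equation}

(c) Suppose $e^{\gamma|x|}\Psi_0\in L^2$ with $\gamma>0$, and put $g_m=\varepsilon^2/(4\mu)-\delta$. If $\eta$ is below a constant depending only on $\mathcal S$, every bounded real potential achieving accuracy $\eta$ needs
\begin{equation}\label{lower}
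Z\ge\frac{L}{D\gamma+g_m/\gamma}-C',
\end{equation}
where $C'$ is independent of the potential and of the array.

The choice $\mathcal S=\{S\}$ gives replication, and $N=1$ gives transitions between waveforms. For a centered array with fixed spacing and accuracy, the shortest replication length is of order $N$.

In order to prove the theorem we first show that the equality $R=0$ can be relaxed to $R\ge0$. For bounded $U,V\in L^2$ we say that $U$ is \emph{steered} to $V$ within length $Z$ if, for every $\eta>0$, some potential \eqref{wires} carries an $L^2$ neighborhood of $U$ into the $\eta$-neighborhood of $V$ over a distance at most $Z$. Such operations can be composed, and their lengths add.

We use the following error estimate. Let a bounded field $\Phi$ satisfy Eq.~\eqref{CGLE} up to a residual $r_1+\partial_xr_2$, and put $w=\Psi-\Phi$. Then
\[
\mathrm{Re}\{w^*[F(\Phi+w)-F(\Phi)]\}\le C_1|w|^2 .
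\]
For bounded $w$ this is the local Lipschitz property, while for large $w$ the left side is $-\mu|w|^6+O(|w|^5)<0$. Multiply the equation for $w$ by $w^*$, integrate, and take the real part. The potential drops out, and the term $\|r_2\|\|w_x\|$ is absorbed by $-\beta\|w_x\|^2$. This gives
\begin{equation}\label{error}
\|w(Z)\|^2\le C_2\Big[\|w(0)\|^2+\!\int_0^Z\!(\|r_1\|^2+\|r_2\|^2)dz\Big],
\end{equation}
where $C_2$ depends on upper bounds for $Z$ and $|\Phi|$, but not on $Q$.

\textit{Lemma 1.} Consider a uniformly bounded sequence of fields $\Phi$ on $z$-intervals of length at most $Z$. Let each be smooth and compactly supported in $x$, continuous and piecewise smooth in $z$, and satisfy
\begin{equation}\label{lossy}
\Phi_z=\kappa\Phi_{xx}+F(\Phi)+(\mathrm{i}Q_0-\Gamma)\Phi+r
\end{equation}
with real $Q_0$ and $\Gamma\ge0$, both bounded on its support. If $\int\|r\|^2dz\to0$ and the initial and final values tend to $U$ and $V$ in $L^2$, then $U$ is steered to $V$ within length $Z$.

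\textit{Proof.} We imitate the loss $\Gamma$ by a fine real grating, in the spirit of Kapitza averaging \cite{Kapitza,Novicenko}. Fix one field of the sequence. At the cost of an arbitrarily small mean-square change of $r$, take $Q_0$ smooth and $\Gamma=\beta b\alpha^2/2$ with smooth real $\alpha(x,z)$. Put $\xi=m^{-1}\alpha\sin mx$ and
\[
\Phi_m=\Phi e^{(1+2\mathrm{i}\beta)\xi},\qquad Q=Q_0-\tfrac b2(\xi_{xx}+\xi_x^2).
\]
Since $\kappa(1+2\mathrm{i}\beta)=\mathrm{i}b/2$ and $\kappa(1+2\mathrm{i}\beta)^2=\mathrm{i}b/2-\beta b$, the terms with $\xi_{xx}$ cancel. The residual of $\Phi_m$ in Eq.~\eqref{CGLE} is
\begin{multline*}
r+(\beta b\xi_x^2-\Gamma)\Phi-\mathrm{i}b\xi_x\Phi_x+O(1/m)\\
=r+\Gamma\Phi\cos2mx-\mathrm{i}b\alpha\Phi_x\cos mx+O(1/m).
\end{multline*}
Each oscillating term has the form $r_1+\partial_xr_2$ with $r_{1,2}=O(1/m)$. Fix $m$ large.

It remains to approximate $Q$ uniformly on the support of $\Phi$ by wires. Freezing $z$ on short intervals reduces this to a function of $x$ on a compact interval. There the translates of $u=(1+x^2)^{-1/2}$ span a dense subspace of the continuous functions. Indeed, a measure annihilating them has zero convolution with $u$, and so vanishes, because the Fourier transform of $u$ is a positive Macdonald function. Finally, $2M\tanh(cu/2M)\to cu$ uniformly as $M\to\infty$, so each term of a linear combination is approximated by $M$ nearby wires. Estimate \eqref{error} completes the proof. $\square$

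A first consequence is that \emph{if $|V|\le|U|$, then $U$ is steered to $V$ within any positive length}. We call this trimming; for $|V|=|U|$ it is the familiar phase kick \cite{Duca}. To see it, approximate $U$ by smooth compactly supported $U_1$ with $|U_1|\le\sup|U|$, and $V$ by $U_1e^{\vartheta}$ with smooth $\vartheta$ and $\mathrm{Re}\,\vartheta\le0$. On $[0,z_1]$ the field $\Phi=U_1e^{z\vartheta/z_1}$ satisfies \eqref{lossy} with $\mathrm{i}Q_0-\Gamma=\vartheta/z_1$. Its residual $r=-\kappa\Phi_{xx}-F(\Phi)$ stays bounded as $z_1\to0$, so Lemma 1 applies.

Call a pair $(\rho,j)$ on $\mathbb R\times[0,Z]$ \emph{admissible} if both functions are Lipschitz and vanish for large $|x|$, $\rho\ge0$, $j=0$ wherever $\rho=0$, and $R\ge0$ almost everywhere on $\{\rho>0\}$. We refer to $R$ as the power reserve.

\textit{Lemma 2.} For an admissible pair, $\sqrt{\rho(\cdot,0)}$ is steered to $\sqrt{\rho(\cdot,Z)}$ within any length greater than $Z$.

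\textit{Proof.} We recover the potential from the desired field, as in inverse engineering \cite{Torrontegui}, and use the convexity of $K$ known from optimal transport \cite{Benamou}. Put $K=0$ on $\{\rho=0\}$, where the derivatives of $\rho$ and $j$ vanish almost everywhere. Let a bar denote mollification in $(x,z)$ on the scale $\sigma$, and put $\varrho=\bar\rho+\sigma$ for $\sigma\le z\le Z-\sigma$. The Cauchy-Schwarz inequality $\bar y^2\le\bar\rho\,\overline{y^2/\rho}$, applied to both squares in \eqref{K}, gives $K[\varrho,\bar\jmath]\le\bar K$. Also $\overline{G(\rho)}=G(\varrho)+O(\sigma)$. Hence $R[\varrho,\bar\jmath]\ge-C_3\sigma$.

Define a smooth phase by $\varrho\theta_x=2\bar\jmath+\beta\varrho_x$, and put
\[
\Phi=\sqrt\varrho\,e^{\mathrm{i}\theta},\qquad W=[\Phi_z-\kappa\Phi_{xx}-F(\Phi)]/\Phi .
\]
Then $\varrho\,\mathrm{Re}\,W=-R[\varrho,\bar\jmath]$. Equation \eqref{lossy} holds with $Q_0=\mathrm{Im}\,W$, $\Gamma=\max(-\mathrm{Re}\,W,0)$, and $|r|\le C_3\sigma/\sqrt\varrho\le C_3\sqrt\sigma$. Outside a fixed interval $\Phi_x=0$ and $|\Phi|=\sqrt\sigma$, so a fixed smooth cutoff there keeps $r=O(\sqrt\sigma)$. At the two ends attach phase kicks that introduce and remove $\theta$, short enough to contribute at most $\sigma$ to $\int\|r\|^2dz$. Lemma 1 applies as $\sigma\to0$. $\square$

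Thus it suffices to construct a chain of admissible pairs, with trimming allowed between them. The construction has five stages, listed in Table~\ref{tab}. For some of them we use the amplitude $B=\sqrt\rho$ and the phase gradient $k$. Then $j=B^2k/2-\beta BB_x$, and substitution into \eqref{R} gives $R=BE$ with
\begin{equation}\label{E}
E=\beta B_{xx}-kB_x-\Big(\frac{k_x}{2}+\beta k^2\Big)B+f(B)-B_z .
\end{equation}

\begin{table}[htbp]
\caption{Stages of replication. The constants do not depend on the number, positions, or phases of the copies.}
\label{tab}
\centering
\begin{tabular}{c|c|c}
\hline
Stage & Operation & Length\\
\hline\hline
I & Creating a reserve & $O(1)$\\ \hline
II & Inserting a plateau & $O(1+L+\ln\eta^{-1})$\\ \hline
III & Adjusting its level & $O(1)$\\ \hline
IV & Raising the peaks & $O(1)$\\ \hline
V & Trimming & arbitrarily short\\ \hline
\end{tabular}
\end{table}

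At Stage I we deform the soliton, whose reserve is exactly zero, into a profile with positive reserve. Let $I=(x_-,\infty)$, where $x_-$ is the last zero of $S$, or $-\infty$ if there is none. On $I$ write $S=Ae^{\mathrm{i}\theta}$, $\rho=A^2$, $k=\theta'$, $p=A'/A$, and $\psi=Ae^{4\beta\theta}$. If $x_-$ is finite, then $\theta$ and $A/(x-x_-)>0$ are smooth up to $x_-$.

We have $E[A,k]=0$. The first variation of $E$ in the direction $(v,q)$ is $\mathcal Lv-v_z-\mathcal Mq$, where
\begin{gather*}
\mathcal Lv=\beta v''-kv'-[k'/2+\beta k^2-f'(A)]v,\\
\mathcal Mq=(qA\psi)'/(2\psi).
\end{gather*}
Apply the formal adjoint $\mathcal L^\dagger$ to $\psi$, use $\psi'/\psi=p+4\beta k$, and subtract $E[A,k]/A=0$. The result is
\begin{equation}\label{Lambda}
\Lambda\equiv\frac{\mathcal L^\dagger\psi}{\psi}=b(k'+2pk+4\beta k^2)+2\rho g'(\rho).
\end{equation}
The following fact, a controllability condition of Hautus type \cite{Hautus}, is the reason that the theorem has no exceptions.

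\textit{Lemma 3.} For every stationary soliton, $\Lambda$ is nonconstant on $I$.

\textit{Proof.} Suppose that $\Lambda$ is constant. The soliton equation gives
\[
S''/S=(p'+p^2-k^2)+\mathrm{i}(k'+2pk)=P_1(\rho)+\mathrm{i}P_2(\rho)
\]
with real polynomials $P_{1,2}$ of degree at most two. By \eqref{Lambda}, $k^2=P(\rho)$ for another such polynomial. Here $P\not\equiv0$, since $\rho g'(\rho)$ is nonconstant. Integrating $A''=(P_1+P)A$ against $A'$ from $+\infty$ gives $p^2=Y(\rho)$, again with $\deg Y\le2$, and $Y(0)>0$ by \eqref{tails}.

Differentiation of $k^2=P$ gives $kk'=p\rho P'$, hence $kP_2=p(\rho P'+2P)$. Squaring yields the polynomial identity
\[
PP_2^2=Y(\rho P'+2P)^2\not\equiv0 .
\]
So $Y/P$ is the square of a rational function. The largest value of $\rho$ on $I$ is a root of $Y$. It is simple, since otherwise $A''=A(Y+\rho Y')$ would force $A$ to be constant. It is therefore a root of $P$ of odd order, that is, a simple one. After its cancellation $Y/P$ is a ratio of polynomials of degree at most one, and being a square it is constant. By analyticity $k=\zeta p$ with a real constant $\zeta\ne0$.

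Write $Y=\sum y_l\rho^l$ and $g=\sum g_l\rho^l$, so that $p'=\sum ly_l\rho^l$. For $l=1,2$ the coefficients of $\rho^l$ in $E/A=0$ and in \eqref{Lambda} give
\begin{gather*}
g_l=y_l[\beta\zeta^2+(l+2)\zeta/2-(l+1)\beta],\\
2lg_l=-by_l[(l+2)\zeta+4\beta\zeta^2].
\end{gather*}
As $g_1=\varepsilon$ and $g_2=-\mu$ are nonzero, so are $y_1$ and $y_2$. Therefore
\begin{gather*}
2(1+2b)\beta\zeta^2+3(1+b)\zeta=4\beta,\\
(1+b)\beta\zeta^2+(2+b)\zeta=3\beta .
\end{gather*}
Eliminating the right sides gives $\beta\zeta=-(1+5b)/(2+8b)\in(-1,0)$. The left side of the second equation is then negative, a contradiction. $\square$

By Lemma 3 the functionals $\int_I\psi v$ and $\int_I\psi\mathcal Lv$ are linearly independent on $C_c^\infty(I)$. Choose $v$ in this space with
\[
\int_I\psi v\,dx=-1,\qquad\int_I\psi\mathcal Lv\,dx=1 .
\]
By \eqref{tails} there is a compact interval $I_0$ such that $k'/2-f'(A)\ge\delta/2$ on $I\setminus I_0$. Take a smooth compactly supported $\chi\ge0$, positive on $I_0$, with $\int_I\psi\chi=1$. We solve
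\[
\mathcal Mq_0=-v-\chi,\qquad\mathcal Mq_1=\mathcal Lv-\chi
\]
by the formula $\mathcal M^{-1}y=2(A\psi)^{-1}\int_{x_-}^x\psi y$. Both right sides are orthogonal to $\psi$, so $q_{0,1}$ vanish for large $|x|$. They are smooth up to a finite $x_-$, since the integral and $A\psi$ both contain the factor $(x-x_-)^2$.

For small $\tau>0$ put $\eta_0=\tau^{3/2}$. On $0\le z\le1$ use the amplitude $A+\tau zv-\eta_0$ and the phase gradient $k+\tau(q_0+zq_1)$. Uniformly on $I$,
\begin{equation}\label{reserve}
E=\tau(1+z)\chi+\eta_0\Big[\frac{k'}2+\beta k^2-f'(A)\Big]+O(\tau^2).
\end{equation}
The first term dominates on $I_0$, and the second dominates the remainder elsewhere. Thus $E\ge\delta\eta_0/4$. (Lowering a profile to gain reserve in its tails is a device of Fife and McLeod \cite{Fife}.) The positive part of this amplitude has compact support in $I$ and defines an admissible pair. Its initial value is reached from $\Psi_0$ by trimming.

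Now keep the final amplitude $B=A+\tau v-\eta_0$ fixed, with the phase gradient $k+\tau q_1$. Formula \eqref{reserve} holds with $1+z$ replaced by $1$. Retaining one component of $\{B>0\}$, we obtain a static profile on a bounded interval, vanishing at its ends, with $E\ge s>0$ for a constant $s$.

At Stage II we cut this profile in two and pull the parts apart. Its flux vanishes at both ends, and near them $j'=G-K-BE<0$. So $j$ is negative near the left end and positive near the right end. There is consequently an interior point $x_0$ with $j(x_0)=0$ and $j'(x_0)\ge0$. At $\rho_0=B^2(x_0)$ we get
\[
G(\rho_0)\ge sB(x_0)>0 .
\]
Translate the parts $x<x_0$ and $x>x_0$, together with their fluxes, by $-cz$ and $cz$, where $c=s/\max|B'|$. Fill the gap with $(\rho,j)=(\rho_0,0)$. Both functions are continuous at the joints and hence Lipschitz. On the moving parts $E\ge s-c|B'|\ge0$, and in the gap $R=G(\rho_0)>0$. The pair is admissible, so a plateau of any half-width $\ell$ is produced within length $\ell/c+1$.

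At Stage III we bring the plateau to the level $\rho_*$. After trimming, take $k=0$ and
\[
B=a(z)\,\phi(|x|+c_1z-\ell_1),
\]
where $\phi(y)$ equals $1$ for $y\le0$, $\cos\gamma_1y$ for $0\le y\le\pi/(2\gamma_1)$, and $0$ afterwards. The function $a^2$ moves monotonically from $\rho_0$ to $\rho_*$, and $\ell_1$ is large enough for the flat part to persist. Where $B>0$,
\[
E\ge B\,[g(B^2)-\beta\gamma_1^2-a'/a]+c_1|B_x| .
\]
Since $g>0$ between $\rho_0$ and $\rho_*$, small $\gamma_1$ and $|a'|$ make the bracket positive on and near the flat part. On the rest of the support $|B_x|$ is bounded below, and a large $c_1$ gives $E\ge0$. The length of the stage and the loss of width are independent of $\ell_1$. During the next stage the edges continue to retreat in the same way.

At Stage IV we raise the intensity above that of the target, whose peaks may exceed $\rho_+$ and must then be fed with power from the sides. Let $(\rho,j)$ belong to a soliton of $\mathcal S$. Expanding \eqref{K}, we write its balance as
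\[
j'+4\beta^2j\rho'/\rho=G(\rho)-\beta b\rho'^2/(4\rho)-4\beta j^2/\rho .
\]
We fill its tails and valleys by setting
\[
\tilde\rho=\max(\rho,\rho_*),\quad\tilde\jmath=Hj,\quad H=\min(1,\rho/\rho_*)^{4\beta^2}.
\]
These functions $\tilde\rho,\tilde\jmath$ are Lipschitz, also near zeros of the soliton, because $j\rho'/\rho$ is bounded. Where $\rho>\rho_*$ the reserve is still zero. Where $0<\rho<\rho_*$, the inequality $H/\rho\ge H^2/\rho_*$ gives
\[
\tilde\jmath\,'\le HG(\rho)-4\beta\tilde\jmath^{\,2}/\rho_*,
\]
that is, $R[\tilde\rho,\tilde\jmath]\ge G_*-HG(\rho)\ge0$. Choose $X_0$ so that $\rho<\rho_-$ for $|x|\ge X_0$. There the reserve is at least $G_*$.

We make three small changes. First, as $\tilde\jmath,\tilde\jmath\,'\to0$ at infinity, we cut off $\tilde\jmath$ far away, keeping $R\ge G_*/2$ for $|x|\ge X_0$. Second, we add $\tau_1y$ to the flux, where $y$ is smooth, compactly supported, and equal to $-\sinh Mx$ on $[-X_0,X_0]$. We take $M\ge1+\sup|K_j|$, with $K_j=\partial K/\partial j$. On this interval the reserve increases by
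\[
\tau_1(M\cosh Mx+K_j\sinh Mx)-O(\tau_1^2)\ge\tau_1/2
\]
for small $\tau_1>0$, and elsewhere it changes by $O(\tau_1)$. It now has a positive lower bound on the whole line. Third, we add to $\tilde\rho$ a smooth nonnegative bump, positive on $[-X_0,X_0]$ and small enough to preserve such a bound.

We obtain a static pair $(\hat\rho,\hat\jmath)$, equal to $(\rho_*,0)$ for $|x|\ge X$, with
\begin{equation}\label{hat}
R[\hat\rho,\hat\jmath]\ge s_1,\qquad\hat\rho\ge\max(\rho_*,\rho+s_1).
\end{equation}
The constants $X,s_1>0$ can be chosen common to all of $\mathcal S$. For $d>2X$, on a plateau containing $[-L-X,L+X]$, put
\begin{gather*}
\rho=\rho_*+t(z)\sum_n[\hat\rho_n(x-a_n)-\rho_*],\\
j=t(z)\sum_n\hat\jmath_n(x-a_n),
\end{gather*}
where $t$ increases linearly from $0$ to $1$. The summands have disjoint supports. Since $K$ is jointly convex in $(\rho,\rho_x,j)$ and $G$ is concave for $\rho\ge\rho_*$,
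\[
R\ge ts_1+(1-t)G_*-\tfrac12t'\max_{n,x}(\hat\rho_n-\rho_*).
\]
This is nonnegative for a small $t'$ independent of the array. All peaks are thus raised simultaneously within a fixed length.

At Stage V we trim the field to the target. Let $a_n$ be the center nearest to $x$. By exponential decay, the other terms of \eqref{target} sum to $O(e^{-\gamma_0d})$ with some $\gamma_0>0$, uniformly in $N$. For a sufficiently large fixed $d$, the margin in \eqref{hat} therefore gives $|T|^2\le\rho$ throughout the plateau. Exponential decay also shows that the part of $T$ outside $|x|\le L_1=L+C_4[1+\ln(1/\eta)]$ has norm below $\eta/2$, with $C_4\ge X$ independent of $N$. Take $\ell=L_1+O(1)$ at Stage II, so that this interval is still covered after Stage IV, and trim to the restriction of $T$ to it. Adding the lengths proves part (a).

The expansion can be performed with an explicit speed. For the logarithmic chirp $k=-B_x/(2\beta B)$, a phase of the type used for exact pulses in \cite{Pereira}, one has $j=-DBB_x$ and
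\begin{equation}\label{Nagumo}
E=DB_{xx}+f(B)-B_z .
\end{equation}
The equation $E=0$ is real and bistable. Direct substitution shows that it has the front $U(x-c_0z)$ with $U'=-\sqrt{\mu/(3D)}\,U(\rho_+-U^2)$ and the speed \eqref{c0}. This speed is positive exactly when $\varepsilon^2>16\delta\mu/3$.

In that case Theorem 3.2 of \cite{Fife} applies: a solution with compactly supported data in $[0,\sqrt{\rho_+}]$, exceeding $\sqrt{\rho_-}$ by a given margin on a sufficiently long interval, converges uniformly to a pair of such fronts moving apart. Stages I--III and trimming provide fixed smooth data of this kind within a fixed length. After a further distance $Z_1=\ell/c_0+O(1)$ the solution exceeds $\sqrt{\rho_*}+s_2$ on $[-\ell,\ell]$, with a fixed $s_2>0$.

To obtain compact support, take the positive part of $B-s_2e^{M_1(z-Z_1)}$, where $M_1$ is the maximum of $|f'|$ on $[0,\sqrt{\rho_+}]$. With its own logarithmic chirp it has $E\ge0$ by \eqref{Nagumo}, so it is admissible. We trim its final value to the plateau of Stage III at the level $\rho_*$ and run Stages IV and V. This proves part (b).

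For the converse we use the standard method of exponential weights. From $|\kappa|^2=\beta D$ we have $j^2\le D\rho K$. For a bounded positive weight with $|\Omega'|\le2\gamma\Omega$, the power balance gives
\begin{multline*}
\frac12\frac{d}{dz}\int\Omega\rho\,dx\le\int\Omega\,(2\gamma|j|-K+g_m\rho)\,dx\\
\le(D\gamma^2+g_m)\int\Omega\rho\,dx .
\end{multline*}
Letting $\Omega$ increase to $e^{2\gamma|x|}$, we find for every potential
\[
\|e^{\gamma|x|}\Psi(\cdot,Z)\|\le e^{(D\gamma^2+g_m)Z}\|e^{\gamma|x|}\Psi_0\| .
\]
For large $d$, the norm of $T$ on a fixed interval around its outermost center has a positive lower bound depending only on $\mathcal S$. If $\eta$ is less than half of that bound, the left side is at least a constant times $e^{\gamma L}$. This gives \eqref{lower} and completes the proof of the theorem.

As an example, take the coefficients of \cite{Cascade}: $\beta=\delta=0.5$, $\mu=1$, $\nu=0.1$, and $\varepsilon=2.52$. Then $D=1$, $g_m=1.0876$, and $c_0=0.9535\ldots$\,. The beam $A=\mathrm{sech}\,x$ launched in that work can itself serve as the input. Indeed,
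\[
A''+f(A)=A(0.5+0.52A^2-A^4)\ge0.02A .
\]
For $B=A-\sigma$, Eq.~\eqref{Nagumo} gives $E\ge0.02A+f(A-\sigma)-f(A)$. Since $f'<0$ near zero, this is at least $0.02\sigma$ on $\{B>0\}$ when $\sigma$ is small. So Stage II can start directly from this profile. Taking $\gamma=0.99$ in \eqref{lower}, we find that at a fixed small accuracy the shortest length satisfies
\begin{equation}
0.47L-O(1)\le Z_{\min}\le1.05L+O(1).
\end{equation}
For comparison, the second round of the cascade in \cite{Cascade} increases $L$ by $15$ and the length by $200$, which is about $13$ per unit of $L$.

The moving front itself needs only a moderate potential. The field $U^{1-\mathrm{i}/(2\beta)}$ solves Eq.~\eqref{CGLE} exactly with
\[
Q=\frac{1}{2\beta}\Big[\frac{2\mu}{3}\rho(\rho_+-\rho)-g(\rho)\Big]-h(\rho),\qquad\rho=U^2 ,
\]
and $|Q|<1.8$ for the above coefficients.

In conclusion, we have proved that any stationary soliton of the one-dimensional cubic-quintic CGLE can be converted by a real potential into any sufficiently separated array of stationary solitons, over a length of optimal order. The narrow switching windows found in \cite{Cascade} thus belong to that particular protocol. Once the currents are off, estimate \eqref{error}, applied to the sum of freely propagating solitons, shows that the array persists over any prescribed distance if the spacing is large and $\eta$ is small enough. Its later fate depends on the stability and interaction of the solitons.

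The result concerns the ideal model \eqref{CGLE}, \eqref{wires}. The number of wires, the number of switchings, and the peak potential are finite, but we have not estimated them, and they may grow with $N$ and $1/\eta$. Nor have we computed $d$. Designs as economical as the three and five wires of \cite{Cascade}, and the sharp coefficient of $L$, remain to be found.

\end{document}
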